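\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\osc}{osc}

\title{Near-Optimal Minimum Energy Scheduling\\ on Parallel Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with release times and deadlines are to be scheduled, with preemption and migration, on $m$ processors. A processor uses one unit of energy per unit of active time and $q$ units whenever it wakes up. The best guarantee known for minimizing energy is the factor $2+\epsilon$ of Antoniadis, Kumar and Kumar, which becomes $2$ in pseudo-polynomial time.

Let $P$ be the total processing time and $Q$ the wake-up energy of an optimal schedule. For any number of processors, we compute in polynomial time a schedule of energy at most
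\[
\OPT+\min\Big\{3P,\ O\big(\sqrt{Q\cdot\OPT}\,\log^2(2\,\OPT/Q)\big)\Big\}.
\]
The approximation ratio thus tends to $1$ when either processing or waking up is a small part of the optimum. Both terms have the best possible exponent unless $\mathbf{P}=\mathbf{NP}$. For every fixed number of processors, we also replace the pseudo-polynomial $2$-approximation by a pseudo-polynomial exact algorithm.
\end{abstract}

\section{Introduction}

An idle processor still draws power. Putting it to sleep avoids this, but waking it up again has a price. A scheduler that wants to save energy must therefore collect idle time into a few long gaps while meeting all deadlines. We study this task on parallel processors, the problem $m|r_j;\overline d_j;\mathrm{pmtn}|E$.

On a \emph{single processor}, Irani, Shukla and Gupta~\cite{ISG} gave a $2$-approximation, and Baptiste, Chrobak and D\"urr~\cite{BCD} an exact polynomial-time algorithm. On \emph{multiple processors} the added difficulty is that no job may run in parallel with itself. Antoniadis, Garg, Kumar and Kumar~\cite{AGKK} obtained the first constant factor, $3+\epsilon$. Antoniadis, Kumar and Kumar~\cite{AKK} introduced skeletons and lowered the factor to $2+\epsilon$, or $2$ in pseudo-polynomial time. Bidlingmaier~\cite{B26} recently proved that the problem is NP-hard already for $m=2$.

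For one processor, \cite{AKK} also gives a fast algorithm with ratio $1+8t^{-1/2}$, where $t$ measures the imbalance between processing energy and wake-up energy. The authors point out that the case in which processing dominates is the usual one in practice. We prove a guarantee of this kind for any number of processors, and we show that there the square root cannot be avoided.

\subsection{Formal Problem Statement and Preliminaries}

There are $n$ jobs and $m\le n$ processors. Job $j$ has a \emph{window} $W_j=[r_j,d_j]\subseteq[0,D]$ and a processing time $p_j\ge1$. These numbers are integers given in binary. A \emph{schedule} runs $j$ in $p_j$ distinct unit slots of $W_j$, and an active processor runs at most one job per slot. Processors start asleep. The energy is the total active time plus $q$ per wake-up, for a rational $q>0$. We assume that the instance is feasible. Let $P=\sum_jp_j$. We fix any optimal schedule, with energy $\OPT$ and $K$ wake-ups, and put $Q=qK$. Thus $\OPT\ge P+Q$.

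The release times and deadlines cut $[0,D]$ into \emph{elementary intervals}. A \emph{profile} is a step function $x$ with values in $[0,m]$ that vanishes outside $[0,D]$. We write $\up(x)$ for the sum of its upward jumps and put
\[
\cost(x)=\int x+q\up(x).
\]
A profile is \emph{integral} if its values are integers, and then its $k$-th \emph{level} is the set $\{x\ge k\}$. The number of active processors in the optimal schedule is an integral profile $x^*$ with $\cost(x^*)=\OPT$ and $\up(x^*)=K$.

A \emph{fractional schedule} $\sigma$ gives each job a rate $\sigma_j(t)\in[0,1]$, vanishing outside $W_j$, with $\int\sigma_j=p_j$. Its \emph{load} is $\sum_j\sigma_j$. A profile is \emph{feasible} if it is at least the load of some fractional schedule.

We use McNaughton's wrap-around rule~\cite{McN} in the following form. Suppose that an integral profile takes only the values $k$ and $k+1$ on a part $I$ of an elementary interval. Then it can process in $I$ any amounts of the available jobs that are each at most $|I|$ and that sum to at most its integral over $I$.

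\subsection{Our Contribution}

\paragraph*{Any Number of Processors.}
Our main result, proved in Sections~\ref{sec:lp}--\ref{sec:round}, is the following.

\begin{theorem}\label{thm:main}
A schedule of energy at most $\OPT+O\big(\sqrt{Q\cdot\OPT}\,\log^2(2\,\OPT/Q)\big)$ can be computed in polynomial time. The hidden constant is absolute.
\end{theorem}

Earlier roundings pay for fractional values by keeping a further processor active, which can double the active time. Ours nearly preserves the active time and pays with further wake-ups instead. A much simpler algorithm, given in Section~\ref{sec:3P}, handles the opposite regime.

\begin{theorem}\label{thm:3P}
A schedule of energy at most $\OPT+3P$ can be computed in polynomial time.
\end{theorem}

With $t=\max\{P/Q,Q/P\}$, the better of the two schedules has ratio $1+O(t^{-1/2}\log^2(2t))$. Up to the logarithms, this is the single-processor ratio of~\cite{AKK}. In Section~\ref{sec:hard} we show that neither error term can be lowered by a power.

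\begin{theorem}\label{thm:hard}
Let $C,\epsilon>0$. Unless $\mathbf P=\mathbf{NP}$, no polynomial-time algorithm guarantees energy at most $\OPT+C\sqrt{Q\cdot\OPT}\,(Q/\OPT)^{\epsilon}$, whichever optimal schedule defines $Q$. The same holds for $\OPT+CP\,(P/\OPT)^\epsilon$.
\end{theorem}

\paragraph*{A Fixed Number of Processors.}
In Section~\ref{sec:exact} we lower the pseudo-polynomial factor $2$ of~\cite{AKK} to $1$ for every fixed $m$. By~\cite{B26}, polynomial time is impossible here unless $\mathbf P=\mathbf{NP}$.

\begin{theorem}\label{thm:exact}
An optimal schedule can be computed with $(nD)^{O(m)}$ arithmetic operations.
\end{theorem}

Two limitations remain. We do not know whether the logarithms in Theorem~\ref{thm:main} are needed. Also, when both $P$ and $Q$ are substantial fractions of $\OPT$, Theorems~\ref{thm:main} and~\ref{thm:3P} do not lower the factor $2+\epsilon$. That factor is retained by running the algorithm of~\cite{AKK} as well.

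\subsection{Further Related Work}

Demaine et al.~\cite{DGHSZ} solve the multi-processor problem exactly for unit jobs. Bidlingmaier~\cite{B23} gives a greedy algorithm with energy at most $2\,\OPT+P$. In~\cite{B26} he gives a pseudo-polynomial algorithm for two processors when all but two jobs fill their windows, and asks whether the general problem is strongly NP-hard. Theorem~\ref{thm:exact} rules this out for fixed $m$, unless $\mathbf P=\mathbf{NP}$. For one processor that can also change its speed there is an FPTAS~\cite{AHO}.

Several tools come from elsewhere. Section~\ref{sec:3P} combines the skeletons of~\cite{AKK} and the forced volumes of~\cite{AGKK} with a minimum-norm load, as in Fujishige~\cite{Fuj}. Jobs that leave a dense set are counted there much as in~\cite{AKK,B23}. The halving procedure in Section~\ref{sec:round} follows the measure-splitting algorithm of Alon and Graur~\cite{AG}. Section~\ref{sec:exact} extends the subproblems of~\cite{BCD}, which are indexed by a time interval and a deadline rank.

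\section{An Additive Error of $3P$}\label{sec:3P}

We begin with two lemmas that both approximation algorithms use. The first lets us work in continuous time.

\begin{lemma}\label{lem:slots}
A feasible integral profile $x$ with rational breakpoints can be turned in polynomial time into a schedule of energy at most $\cost(x)$.
\end{lemma}
\begin{proof}
Let $\bar x_t$ be the average of $x$ on slot $t$. Consider the network in which job $j$ has supply $p_j$ and may send one unit to each slot of its window. Give slot $t$ capacity $\lceil\bar x_t\rceil$, and charge for the flow above $\lfloor\bar x_t\rfloor$. Some fractional flow has charge at most $\sum_t(\bar x_t-\lfloor\bar x_t\rfloor)$, so some integral flow does too. This gives a schedule with $x'_t\in\{\lfloor\bar x_t\rfloor,\lceil\bar x_t\rceil\}$ active processors and $\sum_tx'_t\le\int x$.

If $x'_t\ge k$, then $x\ge k$ somewhere in slot $t$. If $x'_t<k$, then $x<k$ somewhere in it. So no level gains an interval. For polynomial time, merge each run of slots that contains no breakpoint, release time or deadline in its interior, and use the wrap-around rule.
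\end{proof}

\begin{lemma}\label{lem:pack}
Let $\sigma$ have load at most $1$ on an interval $I$. Suppose that every job processed in $I$ is assigned to an end of $I$ that lies in its window. Then one processor can do the work of $\sigma$ in $I$ in two intervals without idle time, each attached to one end and serving the jobs assigned to it.
\end{lemma}
\begin{proof}
Run the jobs of the left end $t$ from $t$ onwards in order of deadline. Those due by $d$ have total amount at most $d-t$, so they finish in time. Treat the right end symmetrically. The two parts do not collide, because the total amount is at most $|I|$.
\end{proof}

Among the fractional schedules that are constant on elementary intervals, with no bound on the load, let $\sigma$ be one whose load $b$ minimizes $\int b^2$. This is a convex quadratic program of polynomial size. By optimality,
\begin{equation}\label{eq:norm}
\sigma_j(t)>0,\quad t'\in W_j,\quad b(t')<b(t)\qquad\Longrightarrow\qquad\sigma_j(t')=1.
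\end{equation}

\begin{claim}\label{cl:peak}
Let $I=[t,t']$, where $t,t'$ are not integers, and let $\beta=\max_Ib$. Then $\beta\in\{b(t),b(t')\}$ or $\lceil\beta\rceil\le\max_Ix^*+b(t)+b(t')$.
\end{claim}
\begin{proof}
Assume $\beta>b(t),b(t')$, and consider the jobs that $\sigma$ processes in $S=I\cap\{b=\beta\}$. Let $N$ of them have an end of $I$ in their window. By~\eqref{eq:norm} they have rate $1$ there, so $N\le b(t)+b(t')$. Every other such job has $W_j\subseteq I$ and rate $1$ on $W_j\setminus S$, so no schedule processes less of it in $S$. Hence $\int_Sx^*\ge(\beta-N)|S|$, and the integer $\max_Ix^*+N$ is at least $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3P}]
Taking $I\supset[0,D]$ in the claim shows that $b\le m$. We treat the first processor and the others separately.

For an integral profile $f$ put $\hat f(t)=\max_{[t,t+q]}f$. Level by level one sees that $\int\hat f\le\cost(f)$. Likewise, filling all gaps shorter than $q$ in every level gives a profile of cost exactly $\int\hat f$. Let $f=(\lceil b\rceil-1)^+$ and $f^*=(x^*-1)^+$. By Claim~\ref{cl:peak}, $\hat f(t)\le\hat f^*(t)+b(t)+b(t+q)$ for almost all $t$. Filling the short gaps of $f$ therefore gives a profile $f'$ with $f\le f'\le m-1$ and $\cost(f')\le\cost(f^*)+2P$.

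A \emph{skeleton} is a set of active intervals of one processor that meets every closed window. A cheapest skeleton $T$ can be found in $O(n\log n)$ time~\cite[Section~2]{AKK}. It costs no more than the first level of $x^*$, which is $\OPT-\cost(f^*)$.

By~\eqref{eq:norm}, a job processed in a component of $\{b\ge1\}$ has its window inside the closure of that component. So adding the closure of $\{b\ge1\}$ to $T$ creates no new interval. In each remaining gap we have $b<1$, and every job processed there has an active end of the gap in its window. Apply Lemma~\ref{lem:pack} to these gaps. In total $T$ grows by at most $\int\min(b,1)\le P$, with no new wake-up. Adding $f'$ gives a feasible integral profile of cost at most $\OPT+3P$, and Lemma~\ref{lem:slots} applies.
\end{proof}

\section{A Linear Programming Relaxation}\label{sec:lp}

We now turn to Theorem~\ref{thm:main}. If $Q$ is small, then $x^*$ is constant on most dyadic intervals. Our relaxation records this at all scales.

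\paragraph*{Reducing the Horizon.}
A maximum flow and the wrap-around rule give a schedule of energy at most $U=P+2nmq$. Hence $K\le2nm$. If $P\ge(2nm)^2q$, the error of this schedule is at most $\sqrt{Pq}\le\sqrt{Q\cdot\OPT}$, and we are done.

Otherwise $U=O(n^4q)$. Shorten every elementary interval longer than $\lceil2U\rceil$ to that length. Profiles of cost at most $U$ transfer in both directions, by deleting or inserting time at which all processors sleep. We output the simple schedule whenever it is the better one. So we may assume $D=O(n^5q)$.

Let $s\ge2$ be the least power of two with $s^2Q\ge\OPT$, and put
\[
w=sq,\qquad H=1+\log_2s.
\]
We try all of the polynomially many pairs $(K,s)$. Since $s\le2\sqrt{\OPT/Q}$, it suffices to find a feasible integral profile of cost $\OPT+O(H^2sQ)$.

Pad the horizon to a multiple of $sw$ and cut it into \emph{roots} of length $sw$. Halve these repeatedly down to \emph{blocks} of length $w$. All these intervals are called \emph{nodes}, and each time lies in $H$ of them. Block ends, release times and deadlines cut the horizon into \emph{atoms}. From now on all rates are constant on atoms. A job is \emph{local} to a node $Z$ if $W_j\subseteq Z$, and \emph{crossing} otherwise. We write $\osc_Zf=\max_Zf-\min_Zf$.

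\begin{definition}
A \emph{piece} on $Z$ is a triple $(\alpha,x,\varphi)$. It consists of a \emph{weight} $\alpha\ge0$, a function $x:Z\to[0,m\alpha]$ that is constant on blocks, and rates $\varphi_j:Z\to[0,\alpha]$ that vanish outside $W_j$. We require $\sum_j\varphi_j\le x$, and $\int\varphi_j=\alpha p_j$ for every local job. For an integer $k$, the piece is \emph{low} if $x\le k\alpha$ and \emph{high} if $x\ge(k+1)\alpha$.
\end{definition}

Low pieces are closed under sums, nonnegative multiples and restriction to a descendant. So are high pieces.

\paragraph*{The Program.}
The variables are a profile $y$ that is constant on blocks, a fractional schedule $\sigma$ with load at most $y$, and numbers $\tau_Z\ge0$. These numbers vanish on blocks and do not increase from parent to child. We minimize $\int y$ subject to
\begin{equation}\label{eq:budget}
\up(y)\le K,\qquad\sum_Z\tau_Z\le2KH,\qquad\sum_{\text{blocks }B:\ |B\cap W_j|>0}y_B\ge1\quad\text{for all }j.
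\end{equation}
In addition, for each $k\in\{1,\dots,m-1\}$ there is a low and a high piece on every node $Z$. Writing $(\alpha_Z,x_Z,\varphi_Z)$ for their sum, we require for each $k$, each $Z$ and each $t\in Z$ that
\begin{gather}
\sum_{Y\ni t}\big(\alpha_Y,x_Y(t),\varphi_Y(t)\big)=\big(1,y(t),\sigma(t)\big),\label{eq:sum}\\
\sum_{Y:\ t\in Y\subsetneq Z}\alpha_Y\le\tau_Z,\qquad\Big|\sum_{Y:\ t\in Y\subsetneq Z}\big(x_Y(t)-k\alpha_Y\big)\Big|\le\tau_Z,\label{eq:below}\\
\osc_Zy\le\tau_Z,\qquad\sum_{Y\supseteq Z}\osc_Zx_Y\le\tau_Z.\label{eq:above}
\end{gather}
With auxiliary variables this is a linear program of polynomial size.

\begin{lemma}\label{lem:lp}
An optimal solution satisfies $\cost(y)\le\OPT+2sQ$ and $\sum_By_B\le2sK$.
\end{lemma}
\begin{proof}
We exhibit a solution. Let $y$ be the maximum of $x^*$ on each block. Then $\up(y)\le K$ and $\int y\le\int x^*+2Kw=\OPT-Q+2sQ$. Let $\sigma$ be the optimal schedule averaged on atoms, and let $\tau_Z=\osc_Zy$. The nodes of one depth contribute at most $2K$ to $\sum\tau_Z$, so~\eqref{eq:budget} holds.

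Given $k$, consider the maximal nodes on which either $y\le k$ throughout or $y\ge k+1$ throughout. They partition the horizon. Put the restriction of $(1,y,\sigma)$ on each of them, and let all other pieces be zero. Then~\eqref{eq:sum} and~\eqref{eq:above} hold. If one of these nodes lies strictly inside $Z$, then $y$ takes on $Z$ a value at most $k$ and a value at least $k+1$. So $\tau_Z\ge1$ and $|y-k|\le\tau_Z$ on $Z$, which gives~\eqref{eq:below}.

Hence an optimal $y$ has $\int y\le\OPT-Q+2sQ\le2s^2Q$, and both bounds follow.
\end{proof}

\section{Decomposing the Fractional Solution}\label{sec:elastic}

Fix an optimal solution. In this section we write its fractional part as a mixture of schedules that can adapt to any pattern of $k$ and $k+1$ active processors.

Let $\delta_Z$ be the least distance from a value of $y$ on $Z$ to an integer. Call $Z$ \emph{good} if $\delta_Z>0$, $\delta_Z\ge6\tau_Z$ and $y>1$ on $Z$. The first two conditions make $\lfloor y\rfloor$ constant on $Z$. The maximal good nodes are the \emph{regions}. They partition the blocks on which $y$ is larger than $1$ and not an integer.

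In a region $R$ we write $k=\lfloor y\rfloor$, $g=y-k$ and $\delta=\delta_R$. Then
\begin{equation}\label{eq:g}
\delta\le\min(g,1-g)\le2\delta,\qquad\max_R(1-g)\le2\min_R(1-g).
\end{equation}
For nodes $Z\subseteq R$ put $\mu_Z=6\tau_Z/\delta\le1$. Let $\lambda_R=1-\mu_R$, and let $\lambda_Z=\mu_{\mathrm{parent}(Z)}-\mu_Z$ for $Z\subsetneq R$. These numbers are nonnegative, and $\sum_{Z\ni t}\lambda_Z=1$ for all $t\in R$.

\begin{claim}\label{cl:sums}
Summing over all nodes of all regions,
\[
\sum_Z\lambda_Z\delta=O(HK),\qquad\sum_Z(k+1)=O(sK),\qquad\sum_Z(k+1)\frac{|Z|}w=O(HsK).
\]
\end{claim}
\begin{proof}
The last two bounds follow from $k+1\le2y$ and Lemma~\ref{lem:lp}. By the same lemma, at most $2K$ regions are roots. Any other region has a parent $Y$ with $\delta_Y\le6\tau_Y$, so its $\delta$ is at most $\delta_Y+\tau_Y\le7\tau_Y$. A node $Z$ strictly inside a region, with parent $Y$, has $\lambda_Z\delta\le6\tau_Y$. Now use~\eqref{eq:budget}.
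\end{proof}

A \emph{path} in $Z$ is a sequence $j_0,a_0,j_1,a_1,\dots,j_\ell,a_\ell$ of jobs and atoms of $Z$ in which each atom lies in the windows of the jobs next to it. The \emph{source} $j_0$ is crossing, and the other jobs are local. \emph{Sending} an amount along the path adds it to the processing of $j_i$ in $a_i$ for $i\ge0$, and subtracts it from that of $j_i$ in $a_{i-1}$ for $i\ge1$. The net effect is that the source gets more processing and the last atom gets more load.

\begin{definition}
An \emph{elastic schedule} on $Z$ consists of rates $\psi_j:Z\to[0,1]$, vanishing outside $W_j$, and of paths $\pi$ with capacities $\nu_\pi$, such that:
\begin{enumerate}
\item $\psi$ has load at most $k$ and completes all local jobs;
\item the paths that end in an atom $a$ have total capacity at most $|a|$;
\item no pair $(j,a)$ is both increased and decreased by the paths, and all rates lie in $[0,1]$ when every path carries its full capacity.
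\end{enumerate}
Let $z:Z\to[0,1]$ be constant on atoms, and let $z_\pi$ be its value on the last atom of $\pi$. We write $\psi[z]$ for the result of sending $z_\pi\nu_\pi$ along each path. It has load at most $k+z$, completes all local jobs, and is affine in $z$.
\end{definition}

\begin{lemma}\label{lem:pool}
Let $(\alpha,x,\varphi)$ be the sum of a low and a high piece on $Z$, both of positive weight, and suppose that $k\le x/\alpha\le k+1$. Then there is an elastic schedule such that $\alpha\,\psi[x/\alpha-k]$ processes the same amount of every job as $\varphi$.
\end{lemma}
\begin{proof}
Scale the two pieces to $(1,x^-,\varphi^-)$ and $(1,x^+,\varphi^+)$, and let $\theta\alpha$ be the weight of the high one. Regard the amounts $(\varphi^+_j(a)-\varphi_j^-(a))|a|$ as a flow, from $j$ to $a$ if positive and from $a$ to $j$ if negative. It is conserved at local jobs. Split every crossing job into one vertex for its outgoing arcs and one for its incoming arcs. Decompose the flow into cycles and into paths from vertices of net outflow to vertices of net inflow. If we apply any fraction of each of them to $\varphi^-$, every rate stays between its values in $\varphi^-$ and $\varphi^+$.

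Discard the cycles and the paths between two atoms, which change the amount of no job. Let $b^-$ be the load of $\varphi^-$. The remaining paths that end in an atom $a$ start at crossing jobs and have total value at most $(x^+-b^-)|a|$. Select as much of this value as possible up to $(x^+-x^-)|a|$, splitting a path if necessary. At most $(x^--b^-)|a|$ stays unselected. So if we apply a fraction $\theta$ of all unselected paths, including those that end at jobs, the load is at most $x^-$.

To obtain $\psi[z]$, apply in addition the fraction $(k+z-x^-)/(x^+-x^-)\in[0,1]$ of each selected path, evaluated at its last atom. This is an elastic schedule, whose capacities are the selected values divided by $x^+-x^-$. For $z=x/\alpha-k$ all fractions equal $\theta$, which gives the required amounts.
\end{proof}

\begin{lemma}\label{lem:decomp}
For every region $R$ one can compute in polynomial time elastic schedules $\psi_Z$, for the nodes $Z\subseteq R$ with $\lambda_Z>0$, such that $\sum_Z\lambda_Z\psi_Z[g]$ processes the same amount of every job as $\sigma$ does in $R$.
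\end{lemma}
\begin{proof}
Take the pieces of the program for the value $k$ of $R$. Restrict those on proper ancestors of $R$ to $R$, and add them to the low and the high piece on $R$. Call $x-k\alpha$ the \emph{excess} of a piece.

We process the nodes from the top down. Processing $Z$ replaces its two pieces by $\lambda_Z\psi_Z[g]$ and by additions to the pieces below it, and preserves the total amount of every job. We maintain the following invariant: when $Z$ is reached, the pieces on $Z$ and below it have, at each time in $Z$, total weight $\lambda_Z+\mu_Z$ and total excess $(\lambda_Z+\mu_Z)g$. For $R$ this is~\eqref{eq:sum}.

Let the two pieces on $Z$ have total weight $\alpha$ and total excess $e$. Put $\rho=\alpha-\lambda_Z$ and $u_Z=e-\lambda_Zg$. We show below that
\begin{equation}\label{eq:u}
0\le u_Z\le\rho .
\end{equation}
This gives $\lambda_Zg\le e\le\alpha-\lambda_Z(1-g)$. If one of the two pieces has weight zero, it follows that $\lambda_Z=0$ and that $u_Z=e$ is the constant $0$ or $\alpha$. In that case we pass the other piece on to the children.

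Otherwise let $\psi_Z$ be given by Lemma~\ref{lem:pool}. For $0<\xi<\rho$ let $z_\xi$ be the indicator of $\{u_Z>\xi\}$. Since $\psi_Z[\cdot]$ is affine,
\[
\alpha\,\psi_Z[e/\alpha]=\lambda_Z\psi_Z[g]+\int_0^\rho\psi_Z[z_\xi]\,d\xi .
\]
Restrict $(1,k+z_\xi,\psi_Z[z_\xi])\,d\xi$ to each maximal proper descendant on which $z_\xi$ is constant, and add it to the low or the high piece there. The additions have total weight $\rho$ and total excess $u_Z$, so the invariant persists. At a block we have $\rho=0$, and nothing is left over.

It remains to prove~\eqref{eq:u}. Every addition has constant excess on the node that receives it. So~\eqref{eq:above} gives $\sum_Y\osc_Zu_Y\le2\tau_Z$, where $Y$ ranges over the proper ancestors of $Z$ in $R$. Such a $Y$ adds a piece strictly below $Z$ only for those $\xi$ for which its $z_\xi$ is not constant on $Z$. These $\xi$ have measure $\osc_Zu_Y$, and the excess of an addition lies between zero and its weight. Together with~\eqref{eq:below}, this shows that at any time in $Z$ the pieces strictly below $Z$ have total weight $\beta\le3\tau_Z$ and total excess $\eta$ with $|\eta|\le3\tau_Z$. By the invariant,
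\[
u_Z=\mu_Zg-\eta,\qquad\rho-u_Z=\mu_Z(1-g)-\beta+\eta .
\]
Both are nonnegative, because $\mu_Z\min(g,1-g)\ge6\tau_Z$.

The integrals over $\xi$ are sums with at most $s+1$ terms. Weights and excesses are computed from the solution of the program and from the numbers $\lambda_Z$ and $\lambda_Zg$ by additions, subtractions and comparisons. Rates are multiplied only by polynomially many factors formed from these quantities. So all numbers have polynomial length.
\end{proof}

\section{Rounding to a Feasible Solution}\label{sec:round}

We want to replace $g$ by a function $X$ that takes mostly the values $0$ and $1$. The schedules $\psi_Z[X]$ would complete their local jobs, but could give wrong amounts to crossing jobs. There may be too many crossing jobs to impose one equation on $X$ for each. We show that few equations and a little spare capacity suffice.

\subsection{Reducing Feasibility to Few Equations}

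Fix a region, and put $h=k+1$ and $M=\delta w+q$. Every node $Z$ in it with $\lambda_Z>0$ gets two \emph{reservoirs}. They are the prefix and the suffix of $Z$ on which $\int(1-g)=24H\lambda_ZM$. If $Z$ is too short for this, both equal $Z$. Reservoirs depend only on $y$ and $\tau$, so we may assume that the atoms were cut at their ends before Lemma~\ref{lem:decomp} was applied.

For a step function $X$ let $X_a$ be its average on the atom $a$, and let $X_\pi$ be its average on the last atom of $\pi$. A \emph{balance equation} is a linear equation in the numbers $X_a$ that holds for $X=g$.

\begin{lemma}\label{lem:equations}
For every region $R$ one can compute in polynomial time $O\big(\sum_{Z\subseteq R}h(H+|Z|/w)\big)$ balance equations with the following property. Suppose that $X:R\to[0,1]$ satisfies them and equals $g$ on all reservoirs. Then the work of $\sigma$ in $R$ can be done, at rates at most $1$, with load at most $k+1$ on reservoirs and at most $k+X_a$ on every other atom $a$.
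\end{lemma}
\begin{proof}
Let $\bar\sigma_j(a)=\sum_{Z\supseteq a}\lambda_Z\max\{\psi_Z[0]_j(a),\psi_Z[1]_j(a)\}\le1$. Call $j$ \emph{heavy at $a$} if $\bar\sigma_j(a)>1/2$. Since $\sum_j\bar\sigma_j(a)\le2k+1$, fewer than $4h$ jobs are heavy at any atom.

For each $Z$ we build from $\psi_Z$ a schedule that gives every job the same amount as $\psi_Z[g]$. Thus each path $\pi$ owes its source the amount $\nu_\pi g_\pi$, and it may put $\nu_\pi X_\pi$ on its last atom. We treat the paths whose source has the left end of $Z$ in its window, using the left reservoir $\Pi$. The other paths are treated symmetrically. A path that ends in $\Pi$ has $X_\pi=g_\pi$. We send $\nu_\pi g_\pi$ along it and set it aside.

A \emph{class} is a set of paths through a common job $j$. It can be settled by the single equation $\sum_\pi\nu_\pi(X_\pi-g_\pi)=0$: send $\nu_\pi g_\pi$ along the part of $\pi$ before $j$, and $\nu_\pi X_\pi$ along the rest. Paths are set aside as soon as they are put into a class.

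\medskip\noindent\emph{Step 1: access to the reservoir.}
Let $\varpi$ be the probability measure on $\Pi$ with density proportional to $1-g$. A path \emph{escapes} at an atom $a\subseteq\Pi$ if one of its jobs has $a$ in its window and is not heavy at $a$. The windows of the jobs on any remaining path cover $\Pi$. So a path that does not escape at $a$ contains a job that is heavy at $a$, and all such paths fit into $4h$ classes.

Call a path \emph{narrow} if it escapes on a set of measure less than $1/2$. By averaging, there is an atom at which at least half of the narrow paths, counted by capacity, do not escape. Put these into classes, and repeat until the narrow paths have total capacity at most $M$. The initial capacity is at most $|Z|\le s^2M$, so $2H$ rounds suffice.

For a set $T$ of narrow paths, let $E(T)$ be the set of atoms at which at least one of them escapes. By a minimum cut computation, find $T$ maximizing $\nu(T)-M\varpi(E(T))$, and take $T=\emptyset$ if the maximum is zero. If $T\neq\emptyset$, then $\varpi(E(T))<1$, so $T$ fits into $4h$ more classes. By maximality, every set $T'$ of the other narrow paths satisfies Hall's condition $\nu(T')\le M\varpi(E(T'))$. The remaining paths now have this property:
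\begin{quote}
$(*)$ Any amounts, at most $\nu_\pi$ on $\pi$ and at most $M$ in total, can be distributed over atoms at which their paths escape, so that atom $a$ receives at most $3M\varpi(a)$.
\end{quote}
Indeed, the narrow paths need at most $M\varpi(a)$ by Hall's theorem. Each other path spreads its amount in proportion to $\varpi$ over the atoms where it escapes, and together these need at most $2M\varpi(a)$.

\medskip\noindent\emph{Step 2: groups.}
Call $\nu_\pi g_\pi(1-g_\pi)$ the \emph{size} of $\pi$. By~\eqref{eq:g}, the total size is at most $2\delta|Z|\le2M|Z|/w$. For every source whose remaining paths have total size above $M/(128h)$, make these paths a class. This creates $O(h|Z|/w)$ classes.

Sort the remaining paths by increasing deadline of their source, and fill groups $G_1,G_2,\dots$ in this order. Put $c_\pi=g_\pi$ in $G_1$ and $c_\pi=g_\pi^2$ in later groups, and define
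\[
\omega_\pi=\nu_\pi g_\pi(1-c_\pi),\qquad
\mathrm{supply}_\pi=\nu_\pi X_\pi(1-c_\pi),\qquad
\mathrm{demand}_\pi=\nu_\pi(g_\pi-c_\pi X_\pi).
\]
All three are nonnegative, and they coincide for $X=g$. A group is closed when its total $\omega$ is exactly $M$; to achieve this we may split a path into two copies. The last group may stay below $M$. Since $\omega_\pi$ is at most twice the size, there are at most $1+4|Z|/w$ groups. For each group we impose two equations, saying that its total supply and its total demand both equal its total $\omega$.

On closing $G_i$, and before starting $G_{i+1}$, we do the following. For a source $j$, let $\eta_j$ be the total $\omega$ of the paths in $G_i$ at whose first atom $j$ is heavy. Then $\sum_j\eta_j\le4hM$. For each of the at most $64h$ sources with $\eta_j>M/16$, make its ungrouped paths a class. Pack the other sources into $O(h)$ bundles, each with $\sum\eta_j\le M/8$. For each bundle, impose the equation that this sum is unchanged when $\omega$ is replaced by supply. As a result,
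\begin{quote}
$(**)$ every source of $G_{i+1}$ is heavy at the first atoms of at most $1/8$ of the supply of $G_i$.
\end{quote}
In all we have imposed $O(hH+h|Z|/w)$ equations for $Z$.

\medskip\noindent\emph{Step 3: meeting the demands.}
Send $\nu_\pi X_\pi$ along every grouped path. Then remove the amount $\mathrm{supply}_\pi$ of its source from its first atom, which frees that much room there. The path still owes its source exactly $\mathrm{demand}_\pi$.

The demands of $G_1$ are met from the reservoir. Distribute them by $(*)$. Send each share along its path as far as the escaping job, and let that job process the share in the assigned atom of $\Pi$. Every arc of the path then carries at most $\nu_\pi(X_\pi+g_\pi(1-X_\pi))\le\nu_\pi$.

The demands of $G_{i+1}$ are met from the room freed by $G_i$. By the deadline order, this room lies in the windows of all sources of $G_{i+1}$. Let $S_a$ be the room freed in atom $a$, and let $D_j$ be the demand of source $j$ in $G_{i+1}$. If $G_{i+1}$ is not full, add a dummy source that is never heavy, so that $\sum_jD_j=\sum_aS_a=M$. Join $j$ to $a$, with capacity $8D_jS_a/M$, whenever $j$ is not heavy at $a$.

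By $(**)$, each source is joined to at least $7/8$ of the supply. Also, each atom is joined to at least $3/8$ of the demand. To see this, note that the demand of a path is at least its size. The sizes and the dummy demand sum to at least $M/2$, and the sources heavy at the atom have total size at most $4h\cdot M/(128h)$.

Now take sources of total demand $\theta_1M$ and atoms of total supply $\theta_2M$, where $\theta_1+\theta_2>1$. The capacity between them is at least
\[
8M\max\{\theta_1(\theta_2-\tfrac18),\ \theta_2(\theta_1-\tfrac58)\}\ \ge\ M\min\{\theta_1,\theta_2\}\ \ge\ (\theta_1+\theta_2-1)M,
\]
because one of the two brackets is at least $1/8$. So every cut has value at least $M$, and all demands can be met.

We bound the rate that these transfers add to a source $j$ in an atom $a$, summed over all groups. The paths with first atom $a$ have total capacity at most $h|a|$, since $\psi_Z[1]$ has load at most $h$. So they free room at most $2h|a|\max_R(1-g)$. The total demand of $j$ is at most $\sum\nu_\pi g_\pi\le M/(128h\min_R(1-g))$, where the sum is over its grouped paths. By the choice of the capacities and by~\eqref{eq:g}, the added rate is at most $8\cdot2\cdot2/128=1/4$.

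\medskip\noindent\emph{Step 4: combining the nodes.}
Add up the schedules of all nodes $Z$ with weights $\lambda_Z$. By Lemma~\ref{lem:decomp}, every job gets the right amount. Apart from the work placed by $(*)$, each of these schedules has load at most $k+X_a$, and so does their weighted sum.

One reservoir adds to an atom $a$ at most $\lambda_Z\cdot3M\varpi(a)=|a|(1-g)/(8H)$, and at most $2H$ reservoirs contain $a$. So reservoirs add load at most $(1-g)/4$. As $X=g$ on them, the load there is at most $k+1$.

Finally, every arc of a path carries between zero and its capacity. Without the transfers and the work placed by $(*)$, the combined rate of $j$ in $a$ therefore lies between $0$ and $\bar\sigma_j(a)$. These two additions occur only where $j$ is not heavy, and there the rate is at most $1/2+1/4+1/4$.
\end{proof}

\subsection{Constructing the Integral Profile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
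Collect the equations of Lemma~\ref{lem:equations} for all regions, and add the equation $\int X=\int g$, taken over all regions. By Claim~\ref{cl:sums} there are $N=O(HsK)$ equations.

Fix $X=g$ on the reservoirs. What remains of a block of a region is empty or an interval, which we call a \emph{cell}. Let $X$ have one value in $[0,1]$ on each cell. The equations define a polytope of such values, which contains $g$. Move to a vertex. At most $N$ cells then have a value strictly between $0$ and $1$. Freeze the other cells, cut these in half, and repeat. After $H$ such moves, at most $N$ cells are fractional, and each has length at most $w/s=q$. The number of cells is at most $2sK+NH=O(H^2sK)$.

Define the profile $x$ to be $k+1$ on reservoirs and $k+\lceil X\rceil$ on cells. By Lemma~\ref{lem:equations} and the wrap-around rule, it can do the work of $\sigma$ in the regions. On blocks where $y$ is a positive integer, put $x=y$.

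It remains to treat the blocks with $y<1$. Scan all blocks from left to right, and mark a block if the integer part of the running sum of $y_B$ increases at it. At most $2sK$ blocks are marked, among them all those with $y\ge1$. Their ends cut the horizon into $O(sK)$ intervals. Let $I$ be one of these on which $y<1$. The values $y_B$ in $I$ sum to less than $1$, so by~\eqref{eq:budget} no window lies inside $I$. Hence every job processed in $I$ has an end of $I$ in its window, and we define $x$ on $I$ by Lemma~\ref{lem:pack}.

The profile $x$ is integral and feasible. By Claim~\ref{cl:sums},
\[
\int x\ \le\ \int y+Nq+\sum_Z48H\lambda_Z(\delta w+q)\ =\ \int y+O(H^2sQ).
\]
It has $O(H^2sK)$ breakpoints and satisfies $|x-y|\le1$, so $\up(x)\le\up(y)+O(H^2sK)$. Lemma~\ref{lem:lp} now gives $\cost(x)\le\OPT+O(H^2sQ)$, and Lemma~\ref{lem:slots} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:hard}

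We prove Theorem~\ref{thm:hard} by a reduction from Vertex Cover. As in~\cite{B26}, jobs that fill their windows shape the capacity left for long jobs. Take a graph with $N$ vertices, none of them isolated, whose smallest vertex cover has size $\kappa$. Let $r\ge2N+2$ be an integer. A \emph{type} is a pair consisting of an edge and an index $i\le r$. Number the types $1,\dots,\ell$, and put $a_c=2^{\ell-c}$ and $m=\ell+1$.

Time consists of $\ell$ identical \emph{rounds}. A round has one \emph{spot} $(v,i)$ for every vertex $v$ and every $i\le r$, in lexicographic order. Each spot is followed by a stretch of length $\gamma$. Spot $(v,i)$ consists of one \emph{part} of length $a_c$ for each type $c=(e,i)$ with $v\in e$. So each type has two parts per round. Let $\Gamma$ be the total length of all spots. We choose an integer $\gamma\ge(\ell+1)\Gamma$ and put $q=2\gamma$. The horizon is $D=\Gamma+\ell Nr\gamma$.

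Every part of type $c$ is the window of $c$ jobs that fill it. Every round is the window of $\ell$ \emph{long} jobs. Long job $c$ has slack $a_c+2\sum_{c'>c}a_{c'}$, where the slack of $j$ is $|W_j|-p_j$.

\begin{claim}\label{cl:cover}
In every round, every schedule uses all $m$ processors at some time in one of the two parts of each type.
\end{claim}
\begin{proof}
Suppose this fails for type $c$, and consider the long jobs $c,\dots,\ell$. At least one of them waits at each time in a part of type $c$. At least $c'-c$ of them wait at each time in a part of type $c'>c$. So they wait for at least $2a_c+2\sum_{c'>c}(c'-c)a_{c'}$ in total. Their total slack is $\sum_{c'\ge c}a_{c'}+2\sum_{c'>c}(c'-c)a_{c'}$, which is smaller.
\end{proof}

\begin{claim}\label{cl:gap}
Let $B=\ell(D-\Gamma+q)$. Then
\[
B+\ell r\kappa\gamma+(K-\ell)\gamma\ \le\ \OPT\ \le\ B+\ell r\kappa\gamma+(\ell\kappa+1)\gamma .
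\]
\end{claim}
\begin{proof}
Take a smallest vertex cover. For each type choose one of its two parts whose vertex is in the cover. Run long job $c$ throughout its round, except in the parts of larger type and in the unchosen part of type $c$. The load is $\ell+1$ in chosen parts and $\ell$ elsewhere. Keep $\ell$ processors active all the time. Keep the last one active from spot $(v,1)$ to spot $(v,r)$, for each $v$ in the cover and in each round. The energy is at most $\ell(D+q)+\ell\kappa(r+1)\gamma+\Gamma$, which gives the upper bound.

By Claim~\ref{cl:cover}, for each round and each $i$, the vertices $v$ whose spot $(v,i)$ meets level $m$ of $x^*$ form a vertex cover. So this level meets at least $\ell r\kappa$ spots. It has at most $K-\ell$ intervals, and hence length at least $(\ell r\kappa-(K-\ell))\gamma$. The first $\ell$ levels have total length at least the volume of the long jobs, which is at least $\ell(D-\Gamma)$. Adding $qK$ gives the lower bound.
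\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We have $K>\ell$ and $\ell\kappa+1\le\ell r/2$. By Claim~\ref{cl:gap}, a schedule of energy $E<\OPT+\ell r\gamma/2$ therefore reveals $\kappa=\lfloor(E-B)/(\ell r\gamma)\rfloor$.

The claim also shows that every optimal schedule has $Q=O(\ell N\gamma)$, and that $\OPT=O(\ell^2Nr\gamma)$. We may assume $\epsilon\le1/2$. Since $\ell\le N^2r$,
\[
Q^{1/2+\epsilon}\,\OPT^{1/2-\epsilon}=O\big(\ell N\gamma\,(\ell r)^{1/2-\epsilon}\big)=O\big(\ell\gamma N^2r^{1-2\epsilon}\big).
\]
This is below $\ell r\gamma/(2C)$ for some $r$ polynomial in $N$. The instance then has polynomial encoding length, and the first statement follows.

For the second statement take $r=2N+2$. Add $L$ jobs with windows of length one, at distance more than $q$ from each other and from all other jobs, and choose $\gamma\ge L$. This raises $\OPT$ by exactly $L(q+1)$, so an error below $\gamma$ still reveals $\kappa$. Now $P\le N^{O(1)}\gamma$ and $P/\OPT\le N^{O(1)}/L$, with exponents that do not depend on $L$. Hence $CP(P/\OPT)^\epsilon<\gamma$ for some $L$ polynomial in $N$.
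\end{proof}

\section{An Exact Algorithm for a Fixed Number of Processors}\label{sec:exact}

Number the jobs by nondecreasing deadline, and identify slot $[t,t+1]$ with $t$. For an interval $I$ of slots and $0\le\kappa\le n$, the \emph{standard vector} has $j$-th entry $p_j$ if $j\le\kappa$ and $r_j\in I$, and $0$ otherwise. An integer vector $0\le v\le p$ is \emph{simple for $I$} if it differs from a standard vector in at most $9m$ entries. There are $(nD)^{O(m)}$ pairs $(I,v)$ with $v$ simple.

We define a table $F(I,v,h,h')$. Here $v$ gives the amounts to be processed in $I$, and $h,h'$ are the numbers of active processors just before and just after $I$. Put $F(\emptyset,0,h,h')=q(h'-h)^+$, and $F(\emptyset,v,h,h')=\infty$ for $v\ne0$. For nonempty $I$ put
\[
F(I,v,h,h')=\min\big\{F(I_1,v_1,h,h'')+h''+F(I_2,v_2,h'',h')\big\}.
\]
The minimum is over all slots $t\in I$, with $I_1$ and $I_2$ the slots of $I$ before and after $t$. It is also over all $h''\le m$, all sets $T$ of at most $h''$ jobs available in slot $t$, and all simple $v_1,v_2$ with $v=v_1+\mathbf 1_T+v_2$. The table takes $(nD)^{O(m)}$ operations to fill. If the entry $F(\{0,\dots,D-1\},p,0,0)$ is finite, it yields a schedule of that energy.

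\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We must show that this entry is at most $\OPT$. Among the schedules with load at most $x^*$, let $\sigma^0$ minimize the sum of the slots of job $1$, then that of job $2$, and so on.

Consider a triple $(I,\kappa,\sigma)$, where $I=\{a,\dots,b\}$ and $\sigma$ is a schedule with load at most $x^*$ that agrees with $\sigma^0$ on the jobs $j\le\kappa$. Call these jobs \emph{small} and the others \emph{large}. The choice of $\sigma^0$ implies:
\begin{quote}
(E) Let $i$ be small and $e>i$. There are no slots $t<t'$ in both windows such that $e$ runs without $i$ in $t$, and $i$ runs without $e$ in $t'$.
\end{quote}
Indeed, an exchange would move $i$ earlier and leave all jobs before $i$ unchanged.

A small job is \emph{pending at $t$} if $r_j\le t$ and it runs in slot $t$ or later. Let $L$ be the number of large jobs that run in $I$, and let $R$ be the number of jobs pending at $b+1$. Call the triple \emph{tame} if all large jobs that run in $I$ are available in slot $b$, at most $2m$ jobs are pending at $a-1$, and
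\[
\text{(A)}\quad L+R\le6m\qquad\text{or}\qquad\text{(B)}\quad L\le6m\ \text{ and }\ R\le m.
\]
A small job that is pending at neither $a-1$ nor $b+1$ runs entirely in $I$ if $r_j\in I$, and not at all in $I$ otherwise. So the vector $v$ of amounts processed in $I$ is simple for every tame triple.

We show by induction on $|I|$ that $F(I,v,x^*_{a-1},x^*_{b+1})$ is at most the cost of $x^*$ on $I$, including the wake-ups at both ends. This suffices, since the whole horizon with $\kappa=n$ and $\sigma=\sigma^0$ is tame. For the induction step it is enough to split $I$ at a slot into two tame triples, without changing $v$.

\emph{Case 1: (A) holds.} If no small job finishes in $I$, then at most $6m$ jobs run in $I$. All vectors that arise from further splitting are then simple, and we may split arbitrarily down to empty intervals.

Otherwise let $e$ be the largest small job that finishes in $I$, let $t$ be its last slot, and lower $\kappa$ to $e$. Any job that becomes large and runs in $I$ was pending at $b+1$. So it is available in slot $b$, and $L+R$ does not grow. By (E) and the deadline order, every job pending at $t$ runs in $t$, so there are at most $m$ of them. Splitting at $t$ gives a tame left part satisfying (B) and a tame right part satisfying (A).

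\emph{Case 2: only (B) holds.} Then $L>0$. Order the large jobs that run in $I$ by release time. Suppose that $e$ precedes $e'$, that $e'$ runs without $e$ in some slot of $I$, and that $e$ runs without $e'$ in a later slot of $I$. Exchange these two units. This is allowed, because both jobs are available up to slot $b$. It increases the sum of all slots weighted by the ranks of their jobs, so after finitely many exchanges none applies. The vector $v$ and the small jobs are unchanged.

Among the last slots in $I$ of these large jobs, let $t$ be the earliest. By (E), a job pending at $t$ either runs in $t$ or has no later slot in $I$, and in the second case it is pending at $b+1$. So at most $2m$ jobs are pending at $t$.

Suppose that $L'$ large jobs run in $I$ before $t$. If $e$ precedes $e'$ among them, the first slot of $e'$ in $I$ comes before the last slot of $e$ in $I$. As no exchange applies, both jobs run in one of these two slots. Each job shares its first slot and its last slot with at most $m-1$ others each. Hence $\binom{L'}2\le2L'(m-1)$, and so $L'\le4m$. Splitting at $t$ gives a tame left part satisfying (A) and a tame right part satisfying (B).
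\end{proof}

\end{document}
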